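\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\tri{\mathcal{T}}

\begin{document}

\title{Angle structures on closed 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An angle structure on a closed 3--manifold is a positive angle structure on an ideal triangulation of a link complement in which every meridian turns through $2\pi.$ These are the linear conditions satisfied by a positive spun triangulation. We show that every closed, orientable, fibred hyperbolic 3--manifold has such a structure. So does every closed orientable 3--manifold with a singular pseudo-Anosov flow without perfect fits, and any transitive pseudo-Anosov flow gives a semi--angle structure. We also show that an ideal triangulation of an orientable cusped hyperbolic 3--manifold has an angle structure as soon as it has a semi--angle structure in which no angle equals $\pi.$
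\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}

Let $M$ be the interior of a compact oriented 3--manifold whose boundary is a non--empty union of tori, and let $\tri$ be an ideal triangulation of $M.$ An \emph{angle structure} gives each tetrahedron the dihedral angles of a non--degenerate ideal hyperbolic tetrahedron, with total angle $2\pi$ at each edge. In a \emph{semi--angle structure}, the angles $0$ and $\pi$ are also allowed. The programme of Casson and Rivin \cite{Ri, FG1} has two steps: find an angle structure, and then maximise volume in order to reach the hyperbolic metric.

For cusped manifolds the first step is well understood. Lackenby \cite{La} constructed taut triangulations, and Kang and Rubinstein \cite{KR} determined when these deform to angle structures. Luo and Tillmann \cite{LT} characterised the triangulations with an angle structure by means of normal surface theory. Hodgson, Rubinstein and Segerman \cite{HRS} found such a triangulation for cusped hyperbolic manifolds satisfying a homological condition. Recently Ge \cite{Ge} proved that every cusped hyperbolic 3--manifold has a geometric ideal triangulation.

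Much less is known for a closed oriented manifold $N.$ Here one triangulates the complement of a link $L\subset N$ and asks that the tetrahedra spin about $L.$ The linear part of this requirement is that each meridian, suitably oriented, has \emph{turning} (or rotational holonomy) $2\pi$; see \cite[Section 6]{FG1}. We call a (semi--)angle structure with this property a \emph{(semi--)angle structure on $N$ spun about $L.$} Ge's proof begins with the Epstein--Penner decomposition, which is not available in this setting. In fact, Futer, Purcell and Schleimer \cite{FPS} have found closed geodesics about which there is no positive spun triangulation, and they conjecture that the manifold Vol3 has none about any simple closed geodesic. Our main result carries out the first step of the programme for all fibred manifolds.

\begin{theorem}\label{thm:fibred}
Let $N$ be a closed orientable hyperbolic 3--manifold which fibres over the circle, and let $L$ be the union of the singular orbits of the pseudo-Anosov suspension flow. Then $N$ admits an angle structure spun about $L.$
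\end{theorem}

The fibration is only used through its flow, and the same argument gives the following.

\begin{theorem}\label{thm:flows}
Let $N$ be a closed oriented 3--manifold with a transitive pseudo-Anosov flow.
\begin{enumerate}
\item $N$ admits a semi--angle structure spun about a union of closed orbits.
\item If the flow has a singular orbit and has no perfect fits, then $N$ admits an angle structure spun about the union of the singular orbits.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:dimension}
Suppose the triangulation constructed for Theorem \ref{thm:fibred} or Theorem \ref{thm:flows}(2) has $t$ tetrahedra. Then its angle structures with turning $2\pi$ on all the oriented meridians form the relative interior of a convex polytope of dimension $t.$
\end{corollary}

The proofs start from a taut structure and deform it along certain closed strips of cusp triangles, called \emph{ladders} (Definition \ref{def:ladder}). Together with the criterion of \cite{LT}, the same deformations bear on the problem studied in \cite{KR}.

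\begin{theorem}\label{thm:criterion}
Let $\tri$ be an ideal triangulation of an orientable cusped hyperbolic 3--manifold $M$ of finite volume. Then the following are equivalent:
\begin{enumerate}
\item $(M;\tri)$ admits an angle structure,
\item $(M;\tri)$ admits a semi--angle structure in which no angle equals $\pi.$
\end{enumerate}
Both hold if $\tri$ has a taut structure for which every tetrahedron meets a ladder.
\end{theorem}

\begin{remark}
The triangulations in Theorems \ref{thm:fibred} and \ref{thm:flows} are Agol's veering triangulations \cite{Ag}. Hodgson, Rubinstein, Segerman and Tillmann \cite{HRST} showed that these admit angle structures. The closest earlier work is that of Futer and Gu\'eritaud \cite{FG2}. They introduced ladders for veering triangulations, constructed angle structures by deforming along peripheral curves, and found ``exotic'' taut structures with extremal turning. Our argument is a short addition to theirs. Interpolating towards an exotic structure changes the turning at all cusps in a fixed proportion, so it cannot close up a manifold whose singular orbits have different numbers of prongs. The new point is that an exotic structure differs from the standard one by a sum of one term for each of half of the ladders, and that these terms can be weighted independently.
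\end{remark}

\begin{remark}
These results fall short of a closed analogue of Ge's theorem in two ways. They do not cover all closed hyperbolic 3--manifolds. Nor do they show that volume attains its maximum in the interior of the polytope of Corollary \ref{cor:dimension}, so no positive spun triangulation is claimed.
\end{remark}

\subsection*{Outline of the paper}

Section \ref{sec:preliminaries} fixes notation and states the results quoted from the literature. Section \ref{sec:proofs} contains the proofs of the statements above. Section \ref{sec:cone} treats arbitrary cone angles and directions of spinning, gives a uniform estimate, and ends with an example.


\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $\tri$ has $t$ tetrahedra and $M$ has cusp tori $T_1,\ldots,T_v.$

\subsection{Angle structures and normal surfaces}

As in \cite{LT}, a pair of opposite edges of a tetrahedron is identified with the normal quadrilateral type $q$ disjoint from both. A \emph{generalised angle structure} is a real function $\alpha$ on the $3t$ quadrilateral types which sums to $\pi$ in each tetrahedron and to $2\pi$ around each edge. It is a semi--angle structure if $\alpha\ge0,$ an angle structure if $\alpha>0,$ and \emph{taut} if its only values are $0$ and $\pi.$

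Let $s$ be a solution of the compatibility equations of normal surface theory, with quadrilateral coordinates $x_q(s).$ Its generalised Euler characteristic $\chi^*(s)$ is linear in $s$ and equals the Euler characteristic when $s$ is an embedded normal surface. For every generalised angle structure $\alpha,$
\begin{equation}\label{eq:GB}
\sum_q \alpha(q)\,x_q(s)=-\pi\,\chi^*(s).
\end{equation}
Indeed, both sides equal $-\pi$ on a tetrahedral solution and $-2\pi$ on an edge solution, and these solutions form a basis (see \cite{LT}).

\begin{theorem}[Luo--Tillmann \cite{LT}]\label{thm:LT}
If $(M;\tri)$ has no angle structure, then there is a non--negative integral solution $s$ with a positive quadrilateral coordinate and $\chi^*(s)\ge0.$ Otherwise the angle structures form the interior of a convex polytope of dimension $t+v.$
\end{theorem}

\begin{theorem}[{Kang--Rubinstein \cite{KR}; see \cite[Theorem 1.5]{GHRS}}]\label{thm:efficient}
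If $M$ is hyperbolic and $\tri$ admits a semi--angle structure, then $\tri$ is 1--efficient. In particular, there is no embedded normal Klein bottle, and every embedded normal torus is vertex linking.
\end{theorem}

\subsection{Turning}

Each tetrahedron contributes four \emph{cusp triangles} to the tori $T_i.$ Each corner of a cusp triangle lies on an edge of the tetrahedron, and so determines a quadrilateral type. Let $c$ be an oriented normal closed curve on $T_i,$ and let $\alpha$ be any real function on the quadrilateral types. The \emph{turning} $h_\alpha(c)$ is the sum of $\alpha$ over the corners that $c$ cuts off on its left, minus the sum over those it cuts off on its right. It is linear in $\alpha.$

If $\alpha$ is a generalised angle structure, then the turning of an essential simple curve depends only on its homology class, and extends to a homomorphism $h_\alpha\colon H_1(T_i)\to\RR$; see \cite{FG1, FG2}. If the class is represented by a simple closed edge path, then pushing the path to its left shows that the turning is
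\begin{equation}\label{eq:path}
\sum_x \big(\pi-\lambda_\alpha(x)\big),
\end{equation}
where $x$ runs over the vertices of the path and $\lambda_\alpha(x)$ is the total angle at $x$ on its left.

\subsection{Deformations along peripheral curves}

Let $\ell$ be an oriented simple normal closed curve on $T_i.$ Each time $\ell$ crosses a cusp triangle, assign $-1$ to the corner opposite the side through which it enters, and $+1$ to the corner opposite the side through which it leaves. Adding these numbers for each quadrilateral type defines a function $d_\ell.$ This is the negative of the leading--trailing deformation of \cite{FG1}. The next lemma is a form of the Neumann--Zagier relations \cite{NZ}.

\begin{lemma}[{\cite[Lemmas 4.4 and 4.5]{FG1}}]\label{lem:NZ}
The function $d_\ell$ sums to zero in each tetrahedron and around each edge. With a suitable sign convention for the intersection pairing, $h_{d_\ell}(c)=2\,\ell\cdot c$ for every oriented normal closed curve $c$ on the cusp tori.
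\end{lemma}

Thus $d_\ell$ does not affect the turning on any cusp other than the one containing $\ell.$

\subsection{Veering triangulations}

Let $\tau$ be a taut structure. The corner of a cusp triangle with angle $\pi$ is its \emph{apex}, and the opposite side is its \emph{base}. The structure $\tau$ is \emph{transverse} if the faces are co-oriented so that each tetrahedron has two inward faces and two outward faces, and the two faces of each pair meet at the angle $\pi.$ The inward faces meet in the \emph{bottom edge}, and the outward faces in the \emph{top edge}. Each edge of $\tri$ is then the top edge of exactly one tetrahedron and the bottom edge of exactly one. The two cusp triangles at the ends of a top edge are \emph{upward}, and the two at the ends of a bottom edge are \emph{downward}.

A triangulation with a transverse taut structure is \emph{veering} if its edges are coloured red and blue so that, in every cusp triangle, the corners following the apex in anticlockwise order are first blue and then red.

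\begin{theorem}[\cite{HRST}; see also \cite{FG2}]\label{thm:HRST}
Every veering triangulation admits an angle structure.
\end{theorem}


\section{Proofs of Theorems \ref{thm:fibred}, \ref{thm:flows} and \ref{thm:criterion}}
\label{sec:proofs}

\begin{definition}\label{def:ladder}
A \emph{ladder} of a taut structure $\tau$ is a cyclic sequence of distinct cusp triangles in which the base of each is glued to a side of its predecessor other than the base. We identify a ladder with its core curve $\ell,$ oriented so that it enters each triangle through the base.
\end{definition}

A triangle determines its predecessor, so distinct ladders have no triangle in common. Given a weight $w(\ell)\ge0$ for each ladder, give each cusp triangle the weight of its ladder, or zero if it lies in none. The \emph{load} of a tetrahedron is the sum of the weights of its four cusp triangles.

\begin{lemma}\label{lem:load}
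If every load is at most $\pi,$ then
\begin{equation*}
\beta_w=\tau+\sum_\ell w(\ell)\,d_\ell
\end{equation*}
is a semi--angle structure. A tetrahedron whose load lies in $(0,\pi)$ has no angle equal to $\pi$ in $\beta_w.$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:NZ}, $\beta_w$ is a generalised angle structure. A ladder enters each of its triangles opposite the apex. Each cusp triangle therefore subtracts its weight from the angle $\pi$ of its tetrahedron and adds it to one of the two zero angles. So a tetrahedron with load $m$ has angles $\pi-m,$ $m'$ and $m'',$ where $m',m''\ge0$ and $m'+m''=m.$
\end{proof}

\subsection*{Proof of Theorem \ref{thm:criterion}}

Clearly (1) implies (2). Let $\beta$ be as in (2). Then $\beta$ vanishes on at most one quadrilateral type in each tetrahedron. Suppose there is no angle structure, and let $s$ be the solution given by Theorem \ref{thm:LT}. By (\ref{eq:GB}), $\sum\beta(q)x_q(s)\le0.$ Hence $x_q(s)=0$ whenever $\beta(q)>0.$

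It follows that $s$ uses at most one quadrilateral type in each tetrahedron, and so represents a closed embedded normal surface. Applying (\ref{eq:GB}) to its components shows that each has Euler characteristic zero. Some component contains a quadrilateral, and this contradicts Theorem \ref{thm:efficient}.

For the last statement, give every ladder the weight $\pi/5.$ All loads then lie in $(0,\pi),$ and Lemma \ref{lem:load} yields (2).\qed

\medskip

For the other two theorems we need the arrangement of the ladders of a veering triangulation. This is due to Futer and Gu\'eritaud \cite{FG2}. A proof is included because the orientations matter.

\begin{lemma}\label{lem:ladders}
Let $\tri$ be veering, with taut structure $\tau.$
\begin{enumerate}
\item Every cusp triangle lies in a ladder, and the triangles of a ladder are either all upward or all downward.
\item The ladders cut each cusp torus into parallel essential annuli, alternately upward and downward. On a given torus, all upward ladders represent the same homology class, and all downward ladders represent its negative.
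\item $h_\tau=0$ on each cusp torus.
\end{enumerate}
\end{lemma}

\begin{proof}
View each edge of the cusp triangulation with its co-orientation pointing up, so that it has a left end and a right end. The base of an upward triangle is its lower side, with blue left end and red right end. The base of a downward triangle is its upper side, with red left end and blue right end. Call an edge a \emph{rung} if its ends have different colours, and a \emph{pole edge} otherwise. Each triangle has one pole edge and two rungs, one of which is the base.

(1) Whatever the colour of the apex, both rungs of an upward triangle have blue left ends, and both rungs of a downward triangle have red left ends. The two triangles at a rung are therefore of the same kind. The rung is a lower side of one and an upper side of the other, so it is the base of exactly one. Hence gluing along rungs assembles all the triangles into ladders.

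(2) A pole edge is never a base. So it has an upward triangle below it and a downward triangle above it. If it is blue, the apex of the upward triangle is at its right end and the apex of the downward triangle is at its left end. If it is red, these positions are exchanged. Direct each pole edge from the apex of its downward triangle to the apex of its upward triangle. Every vertex is the apex of exactly one triangle of each kind, so it has exactly one incoming and one outgoing pole edge.

The pole edges thus form disjoint simple closed curves, the \emph{poles}, which pass through all the vertices. They cut the torus into the ladders, which are annuli, so they are essential and parallel. Each pole separates an upward ladder from a downward one. Finally, every oriented core has blue vertices on its left and red vertices on its right. Adjacent cores therefore run in opposite directions.

(3) At each vertex, the two angles $\pi$ separate the edges arriving from the left from those leaving to the right. By (\ref{eq:path}), a simple essential edge path which always runs from left to right has turning zero. A blue pole is such a path.

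A blue vertex is the left end of the base of the upward triangle on its outgoing pole edge. A red vertex is the left end of the base of the downward triangle on its incoming pole edge. So one can follow rungs from left to right indefinitely, and this produces a simple closed path. The path alternates between upward and downward ladders, so it crosses each pole that it meets, always in the same direction. It is thus homologically independent of the poles. Hence $h_\tau$ vanishes on two independent classes.
\end{proof}

For a slope $\mu$ on a cusp torus of a veering triangulation, define its \emph{prong number} by
\begin{equation*}
p(\mu)=\sum_{\ell \text{ upward}}|\ell\cdot\mu|.
\end{equation*}
If $p(\mu)>0,$ we always orient $\mu$ so that $\ell\cdot\mu>0$ for the upward ladders on its torus. This is possible by Lemma \ref{lem:ladders}(2).

\begin{proposition}\label{pro:main}
Let $\tri$ be veering, and let $\mu_i$ be a slope on $T_i$ with $p_i=p(\mu_i)>0,$ for $i=1,\ldots,v.$ Give each upward ladder on $T_i$ the weight $a_i\ge0,$ and each downward ladder on $T_i$ the weight $b_i\ge0.$
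\begin{enumerate}
\item If every load is at most $\pi,$ then $\beta_w$ is a semi--angle structure in which each $\mu_i$ has turning $\theta_i=2p_i(a_i-b_i).$
\item If every load is less than $\pi,$ then there are angle structures, arbitrarily close to $\beta_w,$ in which each $\mu_i$ has turning exactly $\theta_i.$
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemmas \ref{lem:NZ}, \ref{lem:load} and \ref{lem:ladders}, because each torus has equally many upward and downward ladders.

For (2), let $\alpha_0$ be an angle structure given by Theorem \ref{thm:HRST}. For $0<\epsilon<1,$ put
\begin{equation*}
\delta_i=\frac{\epsilon}{1-\epsilon}\cdot\frac{\theta_i-h_{\alpha_0}(\mu_i)}{2p_i}.
\end{equation*}
Define new weights $w'$ by adding $\delta_i$ to $a_i$ if $\delta_i\ge0,$ and adding $-\delta_i$ to $b_i$ otherwise. These weights are non--negative, and for small $\epsilon$ their loads are less than $\pi.$ By (1), $\beta_{w'}$ is a semi--angle structure in which $\mu_i$ has turning $\theta_i+2p_i\delta_i.$ Then $\alpha=(1-\epsilon)\beta_{w'}+\epsilon\alpha_0$ is an angle structure, and
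\begin{equation*}
h_\alpha(\mu_i)=(1-\epsilon)(\theta_i+2p_i\delta_i)+\epsilon\,h_{\alpha_0}(\mu_i)=\theta_i.
\end{equation*}
Moreover, $\alpha\to\beta_w$ as $\epsilon\to0.$
\end{proof}

\begin{corollary}\label{cor:filling}
Let $\tri$ be veering, and let $N$ be the closed manifold obtained by filling slopes $\mu_1,\ldots,\mu_v.$ If all $p(\mu_i)\ge2,$ then $\tri$ supports a semi--angle structure on $N$ spun about the cores. If all $p(\mu_i)\ge3,$ then it supports an angle structure on $N$ spun about the cores.
\end{corollary}

\begin{proof}
Take $a_i=\pi/p_i$ and $b_i=0,$ so that $\theta_i=2\pi.$ Each tetrahedron has exactly two upward cusp triangles. Its load is thus at most $\pi$ in the first case, and at most $2\pi/3$ in the second.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:fibred}}

The monodromy is a pseudo-Anosov map of a closed surface of genus at least two. Its invariant foliations have at least one singularity, and each singularity has at least three prongs. The manifold $M=N-L$ is the mapping torus of this map with all singularities removed. By Agol \cite{Ag}, it has a layered veering triangulation $\tri.$

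We use Gu\'eritaud's description of $\tri$ \cite{Gu}. Give the punctured fibre its singular flat metric. The tetrahedra in the universal cover of $M$ correspond to the maximal rectangles in the universal cover of the punctured fibre. Such a rectangle has one singular point on each side. The top edge joins the two on the horizontal sides, and edges are coloured by the signs of their slopes.

An upward cusp triangle at a singular point $x$ is therefore a maximal rectangle with $x$ on a horizontal side. This rectangle contains an initial segment of exactly one vertical prong at $x.$ Every vertical prong occurs in this way, since a short rectangle about it can be widened and then lengthened until it is maximal. Two consecutive triangles of a lifted upward ladder share a face at $x.$ Their rectangles overlap near $x,$ and so determine the same prong.

We obtain a surjection from the lifted upward ladders at $x$ to the vertical prongs at $x.$ It is equivariant under the meridian $\mu,$ which is the loop in the fibre about the singularity. There are $p(\mu)$ orbits of lifted upward ladders under $\mu,$ and at least three orbits of prongs. Hence $p(\mu)\ge3$ for every meridian, and Corollary \ref{cor:filling} applies.\qed

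\subsection*{Proof of Theorem \ref{thm:flows}}

We quote the construction of Agol and Gu\'eritaud; see \cite[Section 4]{LMT} and \cite[Theorem 5.1]{AT}. Let $L$ be a non--empty finite union of closed orbits which contains the singular orbits, and suppose that the flow has no perfect fits relative to $L.$ Then $N-L$ has a veering triangulation, and the prong number of each meridian is the number of stable prongs of the corresponding orbit. This number is two for a regular orbit and at least three for a singular orbit.

In case (2), take $L$ to be the union of the singular orbits. For an arbitrary transitive flow, a suitable $L$ exists by \cite{Ts}. Both statements now follow from Corollary \ref{cor:filling}.\qed

\subsection*{Proof of Corollary \ref{cor:dimension}}

By Theorem \ref{thm:LT}, the angle structures on $\tri$ form an open polytope of dimension $t+v.$ By Lemma \ref{lem:NZ}, deforming along a ladder on $T_i$ changes the turning of $\mu_i$ and of no other meridian. The $v$ equations $h_\alpha(\mu_i)=2\pi$ are therefore independent, and we have shown that they have a solution in the open polytope.\qed


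\section{Prescribed cone angles}
\label{sec:cone}

Proposition \ref{pro:main} allows any turning to be prescribed, within bounds. The value $2\pi/n$ corresponds to an orbifold filling of order $n,$ and other positive values to cone fillings. A change of sign reverses the direction of spinning. In this section $\tri$ is veering, and $\mu_i$ is a slope on $T_i$ with prong number $p_i>0.$

\subsection{Sufficient conditions}

\begin{proposition}\label{pro:cone}
Let $\theta_1,\ldots,\theta_v$ be real numbers. There is an angle structure in which each $\mu_i$ has turning $\theta_i$ if one of the following holds:
\begin{enumerate}
\item all $\theta_i\ge0,$ and $\theta_i/p_i+\theta_j/p_j<2\pi$ whenever an edge of $\tri$ joins $T_i$ to $T_j$ (possibly with $i=j$),
\item $|\theta_i|<p_i\pi/2$ for all $i.$
\end{enumerate}
\end{proposition}

\begin{proof}
Take $a_i=\max(\theta_i,0)/2p_i$ and $b_i=\max(-\theta_i,0)/2p_i.$ In case (1), a tetrahedron whose top edge joins $T_i$ to $T_j$ has load $a_i+a_j<\pi.$ In case (2), every weight is less than $\pi/4.$ Now apply Proposition \ref{pro:main}(2).
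\end{proof}

For instance, the triangulation of Theorem \ref{thm:fibred} realises every choice of cone angles in $[0,3\pi)$ along the components of $L.$ If all prong numbers are at least five, it realises turning $2\pi$ for each of the $2^v$ choices of spinning direction. Part (1) also shows that the second statement of Corollary \ref{cor:filling} tolerates cusps with $p_i=2,$ provided no edge has both of its ends at such cusps.

\subsection{A uniform estimate}

A tetrahedron is a \emph{hinge} if its top and bottom edges have different colours. The \emph{volume} of an angle structure is the sum of the volumes of the corresponding ideal hyperbolic tetrahedra.

\begin{proposition}\label{pro:hinge}
Suppose all $p_i\ge3$ and $\tri$ has $k$ hinges. Then there is an angle structure with turning $2\pi$ on every $\mu_i$ in which all angles of all hinges exceed $\pi/13.$ Its volume is greater than $3k/10.$
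\end{proposition}

\begin{proof}
Take $a_i=\pi/p_i+\pi/24$ and $b_i=\pi/24.$ A ladder leaves a triangle through the rung which is not the base, and the corner opposite this rung has the colour of the apex. So the two upward triangles of a tetrahedron add their weights to the zero angle with the colour of the top edge. The two downward triangles add theirs to the zero angle with the colour of the bottom edge.

In a hinge these are different angles. The three angles of a hinge in $\beta_w$ are thus $u,$ $\pi/12$ and $11\pi/12-u,$ where $\pi/12<u\le3\pi/4.$ Every load is at most $5\pi/6,$ so Proposition \ref{pro:main}(2) gives the first claim.

The volume of an ideal tetrahedron is a concave function of its angles. If all angles are at least $\pi/13,$ it is therefore at least its value at $(\pi/13,\pi/13,11\pi/13).$ This value is $2\Lambda(\pi/13)-\Lambda(2\pi/13)>0.3,$ where $\Lambda$ is the Lobachevsky function.
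\end{proof}

\subsection{Example}

The two--tetrahedron triangulation of the figure--eight knot complement is veering. It has two upward and two downward ladders, all parallel to the meridian of the knot. The slope $m/n$ thus has prong number $2|n|,$ and Corollary \ref{cor:filling} gives an angle structure on every filling with $|n|\ge2.$

The longitude has prong number two, so Proposition \ref{pro:cone}(1) realises every turning in $[0,2\pi)$ along it. Thurston's formula $z^2(1-z)^2$ for the holonomy of the longitude \cite[Chapter 4]{Th} shows that its turning is twice the difference of two angles of one tetrahedron. In an angle structure this is less than $2\pi.$ So the bound in Proposition \ref{pro:cone}(1) is sharp, and three cannot be replaced by two in the second statement of Corollary \ref{cor:filling}. This is why the method gives only a semi--angle structure for a general flow: the regular orbits which must be removed have just two prongs.


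\end{document}
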